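\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[english]{babel}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Proof}{\noindent\textit{Proof.} }
\newcommand{\EndProof}{\hfill$\blacksquare$\medskip}
\begin{document}
\title{A semi-classical trace formula at a critical point of finite type.\\
\large{\textit{Arbitrary Hessians and large times.}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the contribution to the semi-classical trace formula of a critical
point of finite type, or of any analytic singularity, of the principal symbol.
There is a complete asymptotic expansion, whose exponents are determined by the
singularity, and we give its first singular coefficient. The only dynamical
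assumption is that the linearized flow has no non-constant closed trajectory of
zero energy with period in the time interval considered. It always holds at an
extremum, at a totally degenerate critical point and for Schr\"odinger
operators, and we show that it is optimal. At an extremum the expansion holds
for every Schwartz test function.
\end{abstract}

\section{Introduction.}
Let $P_h$ be a self-adjoint $h$-pseudo-differential operator on $\R^n$, with
principal symbol $p_0$ and with eigenvalues $\lambda_j(h)$ near an energy $E$.
Trace formulas describe, as $h\to0$, the smoothed density of states
\begin{equation}\label{gamma}
\gamma(E,h,\varphi)=\sum_{|\lambda_j(h)-E|\leq\varepsilon}
\varphi\Big(\frac{\lambda_j(h)-E}{h}\Big).
\end{equation}
When $dp_0\neq0$ on $\Sigma_E=p_0^{-1}(E)$, this quantity is governed by the
closed trajectories in $\Sigma_E$ of the Hamiltonian flow $\Phi_t$ of $p_0$, see
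\cite{GUT,CRR}. On a critical level an equilibrium is periodic with every period,
and its contribution has been obtained for several classes of singularities.

Brummelhuis, Paul and Uribe \cite{BPU} treated non-degenerate critical manifolds
for small times. The non-zero periods of the linearized flow were included by
Khuat-Duy \cite{KhD} for Schr\"odinger operators, and by Camus \cite{CamND} for
more general non-degenerate critical points, under an assumption on the closed
trajectories of the non-linear flow. Our starting point is the paper \cite{Cam}
of Camus. It concerns an extremum at which the Taylor series of $p_0-E$ begins
with a definite form $\mathfrak p_k$ of degree $k>2$, and gives an expansion with
leading order $h^{2n/k-n}$. The same author studied indefinite forms
$\mathfrak p_k$ with an isolated critical point \cite{CamNE,CamSE}, and
degenerate extrema of a potential \cite{CamMin,CamMax}. These works all rest on a
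non-degeneracy property of the first homogeneous term of the symbol or of the
potential. For more general critical points, Zielinski \cite{Zie} proved sharp
remainder estimates in the Weyl law.

Here we drop the extremum condition, the vanishing of the Hessian and every
assumption on the first homogeneous term. We first show that, for any smooth
symbol and outside a discrete set of resonant times, the localized trace of the
propagator is an oscillatory integral whose phase is exactly $t(p_0-E)$
(Theorem \ref{T1}). We then obtain the full expansion, resonant times included,
at critical points of finite type and at analytic singularities (Theorem
\ref{T2}). For extrema, the subject of \cite{Cam}, we also remove the condition
on the support of $\hat\varphi$ (Theorem \ref{T3}). Finally, the one remaining
assumption on the Hessian cannot be weakened (Theorem \ref{T4}).

The proof cuts the propagator into short steps, as in Chaperon's method of broken
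trajectories \cite{Cha}. The trace becomes an integral over closed polygons, and
we separate the centroid of a polygon from its fluctuations, an idea used for
path integrals by Feynman and Kleinert \cite{FK}. A lemma of Tougeron \cite{Tou}
then shows that the centroid carries precisely the singularity of $p_0$, while
the resonances involve only the fluctuations. For small times, a related
reduction to the phase $tp_0$, with $h$-dependent symbol classes, is used in
\cite{Zie}.

\section{Hypotheses and main results.}
We write $z=(x,\xi)$, $\N=\{0,1,\dots\}$ and
$\varphi(s)=\frac1{2\pi}\int e^{its}\hat\varphi(t)dt$. Let $P_h$ be a
self-adjoint $h$-admissible operator, with Weyl symbol $\sim\sum h^jp_j$, to which
the functional calculus of Helffer and Robert applies (see \cite{Rob} or
\cite[Ch.~8]{DS}). Let $z_0$ be a critical point of $p_0$ and $E_c=p_0(z_0)$.
Throughout the paper we assume:\medskip

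$(H_1)$ \textit{The symbol is real and
$p_0^{-1}([E_c-\varepsilon_0,E_c+\varepsilon_0])$ is compact for some
$\varepsilon_0>\varepsilon$.}\medskip

The contribution of $z_0$ to (\ref{gamma}) is
\begin{equation*}
\gamma_\psi(h,\varphi)=\Tr\Big(\psi^w(x,hD_x)\,
\varphi\Big(\frac{P_h-E_c}{h}\Big)\Big),
\end{equation*}
where $\psi\in C_0^\infty(T^*\R^n)$ is supported near $z_0$. For $\psi=1$ near
$z_0$ this is, modulo $\Oo(h^\infty)$, the quantity $\gamma_{z_0}$ of \cite{Cam}.
On the singularity we make one of the following two assumptions.\medskip

$(H_2)$ \textit{The point $z_0$ is of finite type:
$|\nabla p_0(z)|\geq c|z-z_0|^L$ near $z_0$, for some $c>0$ and some integer
$L\geq1$.}\medskip

$(H_2')$ \textit{In some $C^\infty$ chart at $z_0$, the germ of $p_0$ is
real-analytic and not constant.}\medskip

No condition on the critical set is made in $(H_2')$. By \L ojasiewicz's
inequality \cite{Loj}, an isolated analytic critical point satisfies $(H_2)$. In
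both cases there is a neighborhood $U$ of $z_0$ such that, for
$a\in C_0^\infty(U)$,
\begin{equation}\label{sing}
\int e^{i\lambda(p_0-E_c)}a\,dz\sim\sum_{\alpha\in\mathcal E}\sum_{k=0}^{2n-1}
D_{\alpha,k}(a)\,\lambda^{-\alpha}\log^k\lambda,\qquad\lambda\to+\infty,
\end{equation}
see Lemma \ref{Lsing}. The $D_{\alpha,k}$ are distributions supported in the
critical set, and $\mathcal E$, the set of exponents which really occur, consists
of positive rationals with a common denominator. We put $\beta=\min\mathcal E$,
we let $m$ be the largest $k$ with $D_{\beta,k}\neq0$, and we write
$D=D_{\beta,m}$ and $\overline D(a)=\overline{D(\bar a)}$. Thus $-\beta$ and $m$
are the oscillation index of the singularity and its multiplicity \cite{AGV}.
Statements involving $\beta$ are void if $\mathcal E$ is empty.

Let $J(x,\xi)=(\xi,-x)$, let $F(z)=Jp_0''(z)$, and let
$\pm\mu_1(z),\dots,\pm\mu_n(z)$ be the eigenvalues of $F(z)$. We define
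\begin{equation*}
\Delta(t,z)=\prod_{j=1}^n\frac{\sinh(t\mu_j(z)/2)}{t\mu_j(z)/2},\qquad
\mathcal A(t,z)=\frac{e^{itp_1(z)}}{\Delta(t,z)}.
\end{equation*}
The function $\Delta$ is entire in $t$, smooth in $z$, and
\begin{equation}\label{Delta2}
\Delta(t,z)^2=\det\int_0^1e^{stF(z)}ds.
\end{equation}
Put $Q(Y)=\frac12\langle p_0''(z_0)Y,Y\rangle$. We call a time $T$
\textit{resonant} if $\Delta(T,z_0)=0$, that is if
$\mathcal F_T=\mathrm{Ker}\int_0^1e^{sTF(z_0)}ds$ is not $\{0\}$. The resonant
times form a discrete set which does not contain $0$.\medskip

$(H_3)$ \textit{The function $\hat\varphi$ belongs to $C_0^\infty(\R)$.}\medskip

$(H_4)$ \textit{For each resonant $T\in\mathrm{supp}(\hat\varphi)$, the form $Q$
is definite on $\mathcal F_T$. We denote its sign by $\epsilon_T$.}

\begin{remark}
\rm The $T$-periodic points of the linearized flow form the space
$\mathrm{Ker}\,F(z_0)\oplus\mathcal F_T$. So $(H_4)$ says that this flow has no
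non-constant closed trajectory in $\{Q=0\}$ with a non-zero period in
$\mathrm{supp}(\hat\varphi)$. For non-degenerate critical points the role of such
trajectories was found in \cite{CamND}. Hypothesis $(H_4)$ holds for all
$\varphi$ when $Q$ is semi-definite, since $Q(Y)=0$ then gives $F(z_0)Y=0$. This
covers all extrema and all totally degenerate points. It also holds if $n=1$, and
if $p_0=\xi^2+V(x)$, since the resonant modes then come from the positive
eigenvalues of $V''(x_0)$.
\end{remark}

Our first result needs no assumption on the singularity.

\begin{theorem}\label{T1}
Let $I$ be a compact interval without resonant times. If $\psi$ is supported
close enough to $z_0$, there are smooth functions $b_j(t,z)$, supported in a
prescribed neighborhood of $z=z_0$, such that uniformly for $t\in I$:
\begin{equation*}
\Tr\big(\psi^we^{\frac{it}h(P_h-E_c)}\big)\sim\frac1{(2\pi h)^n}
\int e^{\frac{it}h(p_0(z)-E_c)}\Big(\psi(z)\mathcal A(t,z)
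+\sum_{j\geq1}h^jb_j(t,z)\Big)dz.
\end{equation*}
\end{theorem}

The main result is the following.

\begin{theorem}\label{T2}
Assume $(H_2)$ or $(H_2')$, together with $(H_3)$ and $(H_4)$. If $\psi$ is
supported close enough to $z_0$, then
\begin{equation}\label{expansion}
\gamma_\psi(h,\varphi)\sim\frac1{(2\pi h)^n}
\sum_{\alpha\in\N^*\cup(\mathcal E+\N)}\ \sum_{k=0}^{2n}
\Lambda_{\alpha,k}(\varphi)\,h^\alpha\log^k(1/h).
\end{equation}
\begin{enumerate}
\item[(i)] If $\alpha\notin\mathcal E+\N$, then $\Lambda_{\alpha,k}=0$ for
$k\geq1$, and $\Lambda_{\alpha,0}(\varphi)$ is a Weyl term: it depends only on the
Taylor series of $\hat\varphi$ at $0$.
\item[(ii)] If $\beta\notin\N$ or $0\notin\mathrm{supp}(\hat\varphi)$, then
$\Lambda_{\beta,k}(\varphi)=0$ for $k>m$ and
\begin{equation}\label{top}
\Lambda_{\beta,m}(\varphi)=\frac1{2\pi}\Big(
D\big(\psi\,\langle t_+^{-\beta},\hat\varphi\mathcal A\rangle\big)+
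\overline D\big(\psi\,\langle t_-^{-\beta},\hat\varphi\mathcal A\rangle\big)\Big).
\end{equation}
The brackets are integrals in $t$, with finite parts at $t=0$, and near a resonant
time $T$ the factor $\mathcal A$ is the boundary value
$\mathcal A(t+i\epsilon_T0,z)$. They are smooth functions of $z$ near $z_0$.
\item[(iii)] If $\beta\in\N$, then $\Lambda_{\beta,k}=0$ for $k>m+1$ and
\begin{equation*}
\Lambda_{\beta,m+1}(\varphi)=\frac{1}{2\pi(m+1)(\beta-1)!}
\big(D-(-1)^\beta\overline D\big)
\big(\psi\,\partial_t^{\beta-1}(\hat\varphi\mathcal A)|_{t=0}\big).
\end{equation*}
\end{enumerate}
\end{theorem}

At an extremum both $(H_3)$ and $(H_4)$ disappear. We state the result for a
minimum; for a maximum, replace $P_h$ by $-P_h$. Let
$\pm i\omega_1,\dots,\pm i\omega_r$, with $\omega_j>0$ and $r\geq0$, be the
non-zero eigenvalues of $F(z_0)$, and put
$s_\ell=p_1(z_0)+\sum_j\omega_j(\ell_j+\frac12)$ for $\ell\in\N^r$.

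\begin{theorem}\label{T3}
Let $z_0$ be a degenerate local minimum of finite type, and let $\psi$ have small
support, with $\psi=1$ near $z_0$. Then $r<\beta\leq n$, and there is $C_0>0$
such that
\begin{equation}\label{Laplace}
\int e^{-\lambda(p_0-E_c)}\psi\,dz=(C_0+o(1))\,\lambda^{-\beta}\log^m\lambda,
\qquad\lambda\to+\infty.
\end{equation}
The expansion (\ref{expansion}) holds for every $\varphi\in\mathcal S(\R)$. It
begins with the term $(\alpha,k)=(\beta,m)$, whose coefficient is
\begin{equation}\label{topmin}
\Lambda_{\beta,m}(\varphi)=\frac{C_0\,\omega_1\cdots\omega_r}{\Gamma(\beta-r)}
\sum_{\ell\in\N^r}\int_0^\infty\varphi(s_\ell+s)\,s^{\beta-r-1}ds.
\end{equation}
If $\Sigma_{E_c}=\{z_0\}$, the number of eigenvalues in $[E_c+ah,E_c+bh]$ is, for
fixed $a<b$, equal to
$(2\pi h)^{-n}h^\beta\log^m(1/h)\big(\Lambda_{\beta,m}(\mathbf 1_{[a,b]})+o(1)\big)$.
\end{theorem}

\begin{remark}
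\rm If $\mathfrak p_k$ is positive definite and $k>2$, then $r=m=0$, $\beta=2n/k$
and $C_0=\frac{\Gamma(\beta)}k\int_{\mathbb S^{2n-1}}\mathfrak p_k^{-\beta}$, so
(\ref{topmin}) gives the leading term of \cite{Cam}. In \cite{Cam} the
definiteness of $\mathfrak p_k$ is presented as a consequence of the extremum
property, but it is an additional assumption. For $p_0=x^4+\xi^6$ we have
$\beta=5/12$, and the order of $\gamma_\psi$ is $h^{-7/12}$ instead of $h^{-1/2}$.
For $p_0=x^2\xi^2+x^6+\xi^6$ it is $h^{-1/2}\log(1/h)$. Sums over transverse
harmonic levels, as in (\ref{topmin}), are known for transversally non-degenerate
characteristic manifolds \cite{MS}. See also \cite{Del} for eigenvalue counts of
Toeplitz operators near manifolds of minima and their crossings.
\end{remark}

For smooth symbols, $(H_4)$ is the exact condition on the Hessian.

\begin{theorem}\label{T4}
Let $Q$ be any quadratic form with a resonant time $T$ such that $Q$ is not
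definite on $\mathcal F_T$. There exist $P_h$ satisfying $(H_1)$ and $(H_2)$, with
quadratic part $Q$ at $z_0$, and $\varphi$ satisfying $(H_3)$, with the following
property. Every neighborhood of $z_0$ contains the support of a cut-off $\psi$,
equal to $1$ near $z_0$, such that $\gamma_\psi$ is not, modulo $o(1)$, a finite
linear combination of functions $h^\alpha\log^k(1/h)$, $\alpha\in\R$, $k\in\N$.
\end{theorem}

Some assumption on the singularity is also necessary (Remark \ref{flat}). If $p_0$
is analytic in $(x,\xi)$, an expansion exists even when $(H_4)$ fails (Remark
\ref{analytic}), but we do not determine its exponents in that case.

\section{Oscillatory representation.}
From now on $z_0=0$, $E_c=0$ and $p=p_0$. Take
$\Theta,f\in C_0^\infty(]-\varepsilon,\varepsilon[)$ real, with $\Theta=1$ near
$0$ and $f(s)=s$ on $\mathrm{supp}(\Theta)$. If $\psi$ has small support, the
functional calculus gives $\psi^w=\psi^w\Theta(P_h)+\Oo(h^\infty)$ in trace norm.
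We may therefore replace $P_h$ by $f(P_h)$, whose symbol has the same expansion
near $0$. So we assume that the symbol is bounded with all its derivatives.

For small $\tau$, let $S$ solve $\partial_\tau S=p(x,\partial_xS)$ with
$S(0,x,\xi)=\langle x,\xi\rangle$, and write
\begin{equation*}
S(\tau,z)=\langle x,\xi\rangle+\tau\sigma(\tau,z),\qquad
z'=(x,\partial_xS),\qquad z''=(\partial_\xi S,\xi).
\end{equation*}
Then $z''=\Phi_\tau(z')$ and $z''-z'=\tau J\nabla\sigma$. With
$G=\partial z'/\partial z$ and $M=d\Phi_\tau(z')$ we get
\begin{equation}\label{GM}
\partial z''/\partial z=MG,\qquad \tau J\sigma''=(M-\mathrm{Id})G,\qquad
G^{-1}=\begin{pmatrix}\mathrm{Id}&0\\ M_{\xi x}&M_{\xi\xi}\end{pmatrix}.
\end{equation}
We use the short-time WKB construction (\cite{Rob}, \cite[Ch.~10]{DS}). There is
$\tau_0>0$ such that, for $|\tau|\leq\tau_0$ and $\theta\in C_0^\infty$, the
operator $e^{i\tau P_h/h}\theta^w$ has, modulo $\Oo(h^\infty)$ in trace norm, the
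kernel
\begin{equation*}
(2\pi h)^{-n}\int e^{\frac ih(S(\tau,x,\xi)-\langle y,\xi\rangle)}
c^\theta(\tau,x,\xi,h)\,d\xi .
\end{equation*}
Here $c^\theta\sim\sum h^jc_j^\theta$ is supported where
$z''\in\mathrm{supp}(\theta)$, and
\begin{equation}\label{vanvleck}
c_0^\theta=\theta(z'')(\det G)^{1/2}
\exp\Big(i\int_0^\tau p_1(\Phi_s(z'))ds\Big).
\end{equation}
We will decrease $\tau_0$ in the next section. Given $T_0>0$, we fix an
\textit{odd} integer $N\geq\max(3,T_0/\tau_0)$ and put $\tau=t/N$.

\begin{lemma}\label{Lrep}
Let $\theta=1$ near $0$. If $\psi$ is supported close enough to $0$, then
uniformly for $|t|\leq T_0$ and modulo $\Oo(h^\infty)$:
\begin{equation}\label{polygon}
\Tr(\psi^we^{\frac{it}hP_h})=(2\pi h)^{-nN}\int e^{\frac ih\Psi}\,
c^\psi(\tau,z_N,h)\prod_{j<N}c^\theta(\tau,z_j,h)\,dz_1\dots dz_N,
\end{equation}
where, the indices being taken modulo $N$,
\begin{equation*}
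\Psi=\sum_{j=1}^N\langle x_j-x_{j+1},\xi_j\rangle+\tau\sum_{j=1}^N\sigma(\tau,z_j).
\end{equation*}
\end{lemma}
\Proof The origin is fixed by the flow, so we can arrange that $\theta=1$ near
$\Phi_t(\mathrm{supp}\,\psi)$ for $|t|\leq T_0$. Egorov's theorem gives
\begin{equation*}
e^{itP_h/h}\psi^w=(e^{i\tau P_h/h}\theta^w)^{N-1}e^{i\tau P_h/h}\psi^w+\Oo(h^\infty)
\end{equation*}
in trace norm. We compose the $N$ kernels and integrate on the diagonal.
\EndProof

The phase does not depend on the cut-offs. By choosing first $\theta$ and then
$\psi$, we can place the support of the amplitude in any given neighborhood of the
origin. We will do so without further mention.

\begin{remark}\label{analytic}
\rm If $p$ is analytic in $(x,\xi)$, so is $\Psi$, and $\Psi$ vanishes on the line
$z_1=\dots=z_N=0$. Malgrange's theorem, recalled before Lemma \ref{Lsing}, then
applies to the integral of (\ref{polygon}) against $\hat\varphi$. It gives an
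expansion in rational powers of $h$ and logarithms, without $(H_4)$.
\end{remark}

\section{Classical dynamics and the Jacobian ideal.}
We compare $\sigma(\tau,\cdot)$ with $p$ by means of the following form of
Tougeron's argument \cite{Tou}.

\begin{lemma}\label{LTou}
Let $f$ be smooth near $0$. Put $f^{[2]}(z,Y)=\int_0^1(1-s)f''(z+sY)ds$ and, for a
square matrix $A$,
$\mathcal T_z(A)=A+{}^t\!A\,f^{[2]}(z,A\nabla f(z))\,A$. Then
\begin{equation*}
f(z+A\nabla f(z))=f(z)+\langle\mathcal T_z(A)\nabla f(z),\nabla f(z)\rangle.
\end{equation*}
The map $\mathcal T_z$ has a local inverse $\mathcal T_z^{-1}(B)$, smooth in
$(z,B)$ near $(0,0)$, with $\mathcal T_z^{-1}(0)=0$.
\end{lemma}
\Proof The identity is Taylor's formula. As $\mathcal T_z(A)=A+\Oo(|A|^2)$, the
inverse function theorem applies.\EndProof

Let $\mathcal J$ be the ideal generated by the first derivatives of $p$ in the
smooth functions of $z$ near $0$ and of the parameters, such as $\tau$. We write
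$\equiv$ for congruence modulo $\mathcal J$. Congruences are preserved by
substitution in a smooth function and by integration in a parameter. By Duhamel's
formula, two linear differential systems in $\tau$ with congruent coefficients and
data have congruent solutions.

If $p$ is a quadratic form, the matrices $G$ and $M$, and those constructed in the
next proof, do not depend on the point. They are analytic functions of $\tau$ and
of the Hessian. For general $p$ we denote by a superscript $\flat$ the value of
these functions at the Hessian $p''(z)$. For instance $M^\flat=e^{\tau F(z)}$. We
put $g(\tau,z)=\det G^\flat$.

\begin{lemma}\label{Lkappa}
If $\tau_0$ is small, there is a smooth family of local diffeomorphisms
$\kappa_\tau$, $|\tau|\leq\tau_0$, with $\kappa_0=\mathrm{Id}$ and
$\sigma(\tau,z)=p(\kappa_\tau(z))$. Moreover:
\begin{gather*}
\kappa_\tau^{\pm1}(z)\equiv z,\qquad\Phi_s(z')\equiv z,\qquad
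M\equiv M^\flat,\qquad G\equiv G^\flat,\\
\det d\kappa_\tau\equiv g^{1/2}\Delta(\tau,z).
\end{gather*}
\end{lemma}
\Proof Let $Y=z'-z$, $\Pi(x,\xi)=(0,x)$ and $X=\int_0^1p''(z+sY)ds$.
Differentiating $\partial_\tau S=p(z')$ with respect to $x$ gives
\begin{equation*}
\partial_\tau Y=\Pi\,{}^tG\,\nabla p(z')=\Pi\,{}^tG\,(\nabla p(z)+XY).
\end{equation*}
Hence $Y=R\nabla p(z)$, where $\partial_\tau R=\Pi\,{}^tG(\mathrm{Id}+XR)$ and
$R|_{\tau=0}=0$. Lemma \ref{LTou} with $f=p$ gives
$\partial_\tau S=p+\langle\mathcal T_z(R)\nabla p,\nabla p\rangle$, so that
\begin{equation*}
\sigma=p+\langle B\nabla p,\nabla p\rangle,\qquad
B(\tau,z)=\int_0^1\mathcal T_z(R(s\tau,z))ds=\Oo(\tau).
\end{equation*}
We put $A=\mathcal T_z^{-1}(B)$ and $\kappa_\tau(z)=z+A\nabla p(z)$. Then
$\sigma=p\circ\kappa_\tau$. The vector $\nabla p\circ\kappa_\tau$ is the product
of $\nabla p$ by a smooth matrix close to the identity, so we also have
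$\kappa_\tau^{-1}(z)\equiv z$.

From $\Phi_s(z)-z=\int_0^sd\Phi_{s'}(z)ds'\,J\nabla p(z)$ and $z'\equiv z$ we get
$\Phi_s(z')\equiv z$. The variational equation gives $M\equiv M^\flat$, and
(\ref{GM}) gives $G\equiv G^\flat$. Now $X\equiv p''(z)$, and the matrices
$p^{[2]}$ occurring above are congruent to $p''(z)/2$. Hence $R\equiv R^\flat$ and
$B\equiv B^\flat$. The small solution of $A+{}^t\!A\,CA=B$ is a smooth function of
$(B,C)$, so $A\equiv A^\flat$ and
$d\kappa_\tau\equiv\mathrm{Id}+A^\flat p''(z)$.

It remains to compute the determinant of this last matrix, and for this we may
suppose that $p$ is quadratic. Then $\kappa_\tau$ is linear and
${}^t\kappa_\tau\,p''\kappa_\tau=\sigma''$. If $p''$ is invertible, (\ref{GM}) and
(\ref{Delta2}) give
\begin{equation*}
(\det\kappa_\tau)^2=g\,\frac{\det(e^{\tau F}-\mathrm{Id})}{\det(\tau F)}
=g\,\Delta(\tau)^2 .
\end{equation*}
By continuity $(\det\kappa_\tau)^2=g\Delta(\tau)^2$ for every Hessian. Finally
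$\det\kappa_\tau$, $g$ and $\Delta(\tau)$ are positive for small $\tau$.\EndProof

\section{Normal form of the phase and oscillatory integrals.}
Let $\mathcal U=\{u\in(\R^{2n})^N:\sum u_j=0\}$, with its Euclidean structure.

\begin{lemma}\label{LNF}
After a change of variables the right-hand side of (\ref{polygon}) becomes
\begin{equation}\label{NF}
(2\pi h)^{-nN}\int_{\R^{2n}}\int_{\mathcal U}
e^{\frac ih(tp(z)+\Omega(t,z,u))}a(t,z,u,h)\,du\,dz,
\end{equation}
with $a\sim\sum h^ja_j$ and $\Omega=\frac12\langle H(t,z)u,u\rangle+\Oo(|u|^3)$.
There are $H^\flat(t,z)$ and $a^\flat(t,z)$, analytic functions of
$(t,p''(z),p_1(z))$, with the following properties.
\begin{enumerate}
\item[(a)] $H\equiv H^\flat$ and $a_0(t,z,0)\equiv\psi a^\flat$, with equality for
$t=0$.
\item[(b)] $H^\flat(t,z)$ is invertible if and only if $\Delta(t,z)\neq0$, and then
\begin{equation*}
a^\flat\,e^{\frac{i\pi}4\mathrm{sgn}H^\flat}|\det H^\flat|^{-1/2}=\mathcal A(t,z).
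\end{equation*}
\item[(c)] There is an isomorphism $Y\mapsto u$ from $\mathcal F_T$ onto
$\mathrm{Ker}\,H(T,0)$ such that $\frac12\langle\partial_tH(T,0)u,u\rangle=Q(Y)$.
\end{enumerate}
\end{lemma}
\Proof Put $z_j=z+u_j$ with $u\in\mathcal U$, so that
$dz_1\dots dz_N=N^ndz\,du$. The first sum in $\Psi$ is invariant under
translations, so it is a quadratic form in $u$. As $\sum u_j=0$, the second one is
$t\sigma(\tau,z)+\frac\tau2\sum\langle\sigma''(\tau,z)u_j,u_j\rangle+\Oo(|u|^3)$.
Taking $\kappa_\tau(z)$ as a new variable gives (\ref{NF}). Lemma \ref{Lkappa},
(\ref{GM}) and (\ref{vanvleck}) give (a), with
\begin{equation*}
a^\flat=N^ng^{(N-1)/2}e^{itp_1(z)}/\Delta(\tau,z).
\end{equation*}

The complexification of $\mathcal U$ is the orthogonal sum of the spaces
$\{u_j=\zeta^jv\}$, where $\zeta^N=1$ and $\zeta\neq1$. On such a space $H^\flat$
acts by the Hermitian matrix
\begin{equation*}
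H_\zeta v=\big((1-\bar\zeta)v_\xi,\,(1-\zeta)v_x\big)+(\tau\sigma'')^\flat v .
\end{equation*}
The definitions of $z'$ and $z''$ show that
\begin{equation}\label{block}
(e^{\tau F(z)}-\zeta)G^\flat v=\big((H_\zeta v)_\xi,\,-\zeta(H_\zeta v)_x\big).
\end{equation}
Hence $\det H_\zeta=\zeta^{-n}g\det(e^{\tau F}-\zeta)$, which equals
$(-1)^n|1-\zeta|^{2n}$ at $t=0$. Since $N$ is odd, the roots $\zeta$ come in
conjugate pairs, and $H_{\bar\zeta}=\overline{H_\zeta}$. Consider the real function
\begin{equation*}
\delta(t,z)=\prod_{\mathrm{Im}\,\zeta>0}\frac{\det H_\zeta(t,z)}{\det H_\zeta(0,z)}.
\end{equation*}
As $\prod_{\zeta\neq1}(1-\zeta)=N$, we have $|\det H^\flat|^{1/2}=N^n|\delta|$. If
$\delta\neq0$ and $H_\zeta$ has $n_\zeta$ negative eigenvalues, then
$\mathrm{sgn}H^\flat=4\sum_{\mathrm{Im}\,\zeta>0}(n-n_\zeta)$. Therefore
$e^{i\pi\,\mathrm{sgn}H^\flat/4}$ is the sign of $\delta$. Next, by (\ref{Delta2}),
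\begin{equation*}
\delta^2=g^{N-1}\det\Big(\frac1N\sum_{j=0}^{N-1}e^{j\tau F}\Big)
=g^{N-1}\frac{\Delta(t,z)^2}{\Delta(\tau,z)^2}.
\end{equation*}
Since $\delta$ is analytic in $t$ and $\delta(0,z)=1$, we obtain
$\delta=g^{(N-1)/2}\Delta(t,z)/\Delta(\tau,z)$. This proves (b).

At $z=0$ congruences are equalities. By (\ref{block}), the kernel of $H(T,0)$
consists of the vectors $u_j=G^{-1}e^{j\tau F}Y$ with
$\sum_{j=0}^{N-1}e^{j\tau F}Y=0$. As $\Delta(\tau,0)\neq0$, this condition means
$Y\in\mathcal F_T$. The quadratic part of $\partial_\tau S=p(z')$ at the origin is
$Q\circ G$, so
$\frac12\langle\partial_tH(T,0)u,u\rangle=\frac1N\sum Q(Gu_j)=Q(Y)$.\EndProof

In the rest of this section we assume $(H_2)$ or $(H_2')$. We use three classical
facts on a real-analytic germ $q\neq0$ on $\R^d$ with $q(0)=0$ and $dq(0)=0$.
\begin{itemize}
\item (\L ojasiewicz \cite{Loj}.) Near $0$ one has $|q|^\vartheta\leq C|\nabla q|$
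for some $\vartheta<1$.
\item (Hironaka \cite{Hir}, see \cite[Ch.~7]{AGV}.) There is a proper analytic map
$\pi$ from a $d$-dimensional manifold onto a neighborhood of $0$, which is an
isomorphism outside $q^{-1}(0)$, such that each point is the center of a chart
where $q\circ\pi$ and $\det d\pi$ are monomials times non-vanishing functions.
\item (Malgrange \cite{Mal}, see \cite[Ch.~6--7]{AGV}.) For smooth $a$ supported
near $0$, the integral $\int e^{i\lambda q}a$ has an expansion in the functions
$\lambda^{-\alpha}\log^k\lambda$. Here $k<d$, and $\alpha$ runs through finitely
many arithmetic progressions of positive rationals, which depend only on $q$.
\end{itemize}

\begin{lemma}\label{Lsing}
The expansion (\ref{sing}) holds. For $a$ supported in a fixed compact set and
$\lambda\geq1$, the remainder after the terms $\alpha\leq K$ is
$\Oo(\lambda^{-K}\|a\|_{C^l})$, where $l$ depends on $K$. The distribution $D$
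vanishes on the compactly supported elements of $\mathcal J$.
\end{lemma}
\Proof Under $(H_2')$ the expansion is Malgrange's. Under $(H_2)$ we write
$p=q+\rho$, with $q$ a polynomial and $\rho=\Oo(|z|^{4L})$, and we put
$q_s=q+s\rho$. Near $0$ we have $|\nabla q_s|\geq c'|z|^L$ for $0\leq s\leq1$.

Say that $b$ has weight $k$ if
$|\partial^\gamma b|\leq C_\gamma|z|^{k-L|\gamma|}$ for all $\gamma$. The field
$\nabla q_s/|\nabla q_s|^2$ has weight $-L$. So an integration by parts in
$\int e^{i\lambda q_s}b$ gains a factor $\lambda^{-1}$ and lowers the weight by
$2L$, with no boundary term at $0$ if $k\geq2L$. Since $\rho^ja$ has weight $4Lj$,
we get $\lambda^j\int e^{i\lambda q_s}\rho^ja=\Oo(\lambda^{-j})$, uniformly in $s$.
Taylor's formula in $s$ gives
\begin{equation*}
\int e^{i\lambda p}a=\sum_{j<K}\frac{(i\lambda)^j}{j!}\int e^{i\lambda q}\rho^ja
+\Oo(\lambda^{-K}).
\end{equation*}
We apply Malgrange's theorem to the fixed polynomial $q$. The $j$-th term contains
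only exponents $\alpha\geq j$, and (\ref{sing}) follows.

The Banach--Steinhaus theorem shows successively that the coefficients are
distributions, and it gives the form of the remainder. The statement on supports
follows from non-stationary phase. Finally,
$\int e^{i\lambda p}a\,\partial_jp=i\lambda^{-1}\int e^{i\lambda p}\partial_ja$
has no term of exponent $\beta$.\EndProof

The next lemma handles the time $t=0$. It is a case of the singular asymptotics
lemma of Br\"uning and Seeley \cite{BS}.

\begin{lemma}\label{Lzero}
For $b\in C_0^\infty(\R\times U)$ we have
\begin{equation*}
\int_0^\infty\!\!\int e^{\frac{it}hp(z)}b(t,z)\,dz\,dt\sim
\sum_{j\in\N^*\setminus\mathcal E}w_jh^j
+\sum_{\alpha\in\mathcal E}h^\alpha\,\Xi_\alpha(\log(1/h)).
\end{equation*}
The $w_j$ depend only on the Taylor series of $b$ along $t=0$, and the
$\Xi_\alpha$ are polynomials of degree at most $2n$. Put $f(t)=D(b(t,\cdot))$. If
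$\beta\notin\N$, or if $b=0$ near $t=0$, then $\Xi_\beta(X)$ equals
$\langle t_+^{-\beta},f\rangle X^m$ up to terms of lower degree. If $\beta\in\N$,
it equals $\frac{f^{(\beta-1)}(0)}{(\beta-1)!}\frac{X^{m+1}}{m+1}$ up to terms of
lower degree.
\end{lemma}
\Proof Fix a large integer $K$. For $\lambda\geq0$ we write, as distributions in
$z$,
\begin{equation*}
e^{i\lambda p}=\mathbf 1_{\lambda\geq1}\sum_{\alpha\leq K}\sum_k
\lambda^{-\alpha}\log^k\lambda\;D_{\alpha,k}+\rho_\lambda,\qquad
|\rho_\lambda(a)|\leq C(1+\lambda)^{-K}\|a\|_{C^l}.
\end{equation*}
The last term contributes $h\int_0^\infty\rho_\lambda(b(h\lambda,\cdot))d\lambda$.
By Taylor's formula at $t=0$, this is a polynomial in $h$ without constant term,
plus $\Oo(h^{K-1})$. The other terms are
\begin{equation*}
h^\alpha\int_h^\infty t^{-\alpha}\log^k(t/h)\,D_{\alpha,k}(b(t,\cdot))\,dt .
\end{equation*}
On $[0,1]$ we subtract from $D_{\alpha,k}(b(t,\cdot))$ its Taylor polynomial of
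degree $K$. In the integral which remains we can replace the lower bound $h$ by
$0$, with an error $\Oo(h^K)$. This gives $h^\alpha$ times a polynomial of degree
at most $k$ in $\log(1/h)$. A monomial $t^j$ contributes
$h^{j+1}\int_1^{1/h}\lambda^{j-\alpha}\log^k\lambda\,d\lambda$. If $j+1=\alpha$
this is $h^\alpha\log^{k+1}(1/h)/(k+1)$. Otherwise it is a multiple of $h^{j+1}$,
plus $h^\alpha$ times a polynomial of degree $k$ in $\log(1/h)$ with top
coefficient $(j+1-\alpha)^{-1}$. This coefficient is the finite part of
$\int_0^1t^{j-\alpha}dt$, and the lemma follows.\EndProof

For the resonant times we need an estimate which is uniform in $\lambda$.

\begin{lemma}\label{Lunif}
Let $I$ be a compact interval with $0\notin I$. Let $\mathcal B$ be a family of
real functions $\phi(t,z)$, bounded in $C^\infty$ near $I\times\{0\}$, with
$|\partial_t\phi|\geq c>0$. There is a neighborhood $U'$ of $0$ such that, for
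every $K$,
\begin{equation*}
\iint e^{i(\lambda tp(z)+\mu\phi(t,z))}a(t,z)\,dt\,dz=\Oo(\mu^{-K}),
\end{equation*}
uniformly for $\lambda>0$, $\mu\geq1$, $\phi\in\mathcal B$, and $a$ bounded in
$C^\infty$ with support in $I\times U'$.
\end{lemma}
\Proof We begin with two consequences of $(H_2)$. Let $q$ be a Taylor polynomial
of $p$ of high degree. Then $|\nabla q|$ is comparable to $|\nabla p|$ and
$p-q=o(|\nabla p|)$. So \L ojasiewicz's inequality gives
\begin{equation}\label{small}
|p|=o(|\nabla p|),\qquad z\to0 .
\end{equation}
Next, given $K$, the function $B=(p-q)/|\nabla q|^2$ is of class $C^{K+2}$ and
vanishes at $0$ if the degree of $q$ is large enough. Lemma \ref{LTou} with $f=q$
gives $p=q\circ\kappa$, where
$\kappa(z)=z+\mathcal T_z^{-1}(B(z)\mathrm{Id})\nabla q(z)$ is a local $C^{K+2}$
diffeomorphism. Under $(H_2')$, both (\ref{small}) and such a representation with
$q$ analytic are immediate.

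Let $C_1\geq c$ bound the first derivatives of the functions $\phi$, and let
$t_0=\min_I|t|$. Put $\eta=\mu/\lambda$, so that the phase is $\mu f$ with
$f=tp/\eta+\phi$. Take $\chi(s)$ smooth, equal to $1$ for $c/2\leq|s|\leq2C_1$ and
supported in $c/4\leq|s|\leq4C_1$. On the support of $1-\chi(p/\eta)$ we have
$|\partial_tf|\geq c/2$, and integrations by parts in $t$ give $\Oo(\mu^{-K})$. It
remains to treat the amplitude $\chi(p/\eta)a$, which we do for fixed $t$. On its
support,
\begin{equation*}
|\nabla_zf|\geq\frac{t_0c}4\,\frac{|\nabla p|}{|p|}-C_1\geq1,
\end{equation*}
if $U'$ is small enough. By (\ref{small}), this choice of $U'$ does not depend on
$K$. Non-stationary phase then gives the result for $\eta\geq\eta_0$, for any fixed
$\eta_0>0$.

For small $\eta$ the amplitude is supported close to the compact set
$\{p=0\}\cap\overline{U'}$. Near $0$ we pull the integral back by
$\kappa^{-1}\circ\pi$, where $\pi$ resolves $q$. Under $(H_2')$ this takes care of
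all of $\overline{U'}$. Under $(H_2)$ we use $p$ as a coordinate near the other
points. In all cases, each point above $\{p=0\}$ is the center of a chart $y$ in
which:
\begin{itemize}
\item $z=z(y)$ is of class $C^{K+2}$;
\item $p=k(y)y^\nu$, with $k$ smooth and non-vanishing and, say, $\nu_1\geq1$;
\item $dz$ is $|y^{\nu'}|dy$ times a function of class $C^{K+1}$.
\end{itemize}
With $X=y_1\partial_{y_1}$ we have
\begin{equation*}
Xf=\frac{tp}\eta\,\big(\nu_1+\Oo(y_1)\big)+\Oo(y_1).
\end{equation*}
After shrinking the chart, independently of $\eta$ and $\phi$, we get
$|Xf|\geq t_0c/8$ on the support of $\chi(p/\eta)$. On this support $X^jf$ and
$X^j(\chi(p/\eta))$ are uniformly bounded for $j\leq K+1$, and
$X|y^{\nu'}|=\nu_1'|y^{\nu'}|$. So $K$ integrations by parts with $X$ give
$\Oo(\mu^{-K})$. By properness, finitely many such charts, with a fixed partition
of unity, cover the support for all $\eta\leq\eta_0$ if $\eta_0$ is small.
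\EndProof

\begin{lemma}\label{Lres}
Let $T>0$, and let $W(t,z,w)$ be real and smooth near
$(T,0,0)\in\R\times\R^{2n}\times\R^d$. Suppose that $W=W_2(t,z;w)+\Oo(|w|^3)$,
where $W_2$ is a quadratic form in $w$ and $\partial_tW_2(T,0;\cdot)$ is definite.
If $a$ is smooth and supported close enough to $(T,0,0)$, then
\begin{equation*}
h^{-d/2}\int e^{\frac ih(tp(z)+W)}a\,dt\,dz\,dw\sim
\sum_{\alpha\in\mathcal E+\N}h^\alpha\,\Xi_\alpha(\log(1/h)),
\end{equation*}
with polynomials $\Xi_\alpha$ of degree less than $2n$. The degree of $\Xi_\beta$
is at most $m$, and its coefficient of degree $m$ is
\begin{equation}\label{rescoef}
D\Big(z\mapsto\int_{\R^d}\Big(\int|t|^{-\beta}e^{iW_2(t,z;v)}a(t,z,0)\,dt\Big)dv\Big).
\end{equation}
For $T<0$ the same holds with $\overline D$ in place of $D$.
\end{lemma}
\Proof Put $w=\sqrt h\,v$. The functions $\phi=W(\cdot,\cdot,w)/|w|^2$, for small
$w\neq0$, satisfy the hypotheses of Lemma \ref{Lunif}. With $\lambda=1/h$ and
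$\mu=|v|^2$, that lemma shows that the integral in $(t,z)$ is
$\Oo(|v|^{-\infty})$, uniformly in $h$. For any $\delta>0$ we may therefore
restrict to $|v|\leq h^{-\delta}$, with an error $\Oo(h^\infty)$.

Taylor's formula in $\sqrt h$ gives
\begin{equation*}
e^{\frac ihW(t,z,\sqrt hv)}a(t,z,\sqrt hv)=e^{iW_2(t,z;v)}
\sum_{j<2K}h^{j/2}\tilde a_j(t,z,v)+\Oo(h^K\langle v\rangle^{6K}).
\end{equation*}
Here $\tilde a_0=a(t,z,0)$, and $\tilde a_j$ is a polynomial in $v$ with the parity
of $j$. The odd terms have integral zero. To the even terms we apply Lemma
\ref{Lsing} with $\lambda=t/h$, for fixed $(t,v)$. All the remainders are
$\Oo(h^K\langle v\rangle^{C_K})$, so their integral is $\Oo(h^{K-1})$ if we choose
$\delta$ small in terms of $K$. The coefficients of the expansion are linear
combinations of the quantities
\begin{equation*}
D_{\alpha,k}\Big(\int t^{-\alpha}(\log t)^{k'}e^{iW_2(t,\cdot\,;v)}
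\tilde a_j(t,\cdot,v)\,dt\Big).
\end{equation*}
Since $|\partial_tW_2|\geq c|v|^2$, these decrease rapidly in $v$. We can thus
extend their integration to all of $\R^d$, with an error $\Oo(h^\infty)$. For
$T<0$ we use the complex conjugate of (\ref{sing}).\EndProof

\section{Proofs of the main results.}
\noindent\textbf{Proof of Theorem \ref{T1}.} By Lemma \ref{LNF}(b), $H(t,0)$ is
invertible for $t\in I$. So, on the support of the amplitude of (\ref{NF}), the
only critical point of $\Omega(t,z,\cdot)$ is $u=0$. It is non-degenerate, with
critical value $0$. Stationary phase in $u$ gives an expansion
$(2\pi h)^{-n}\sum_{j\geq0}h^j\int e^{itp/h}b_j\,dz$. By (a) and (b) we have
$b_0-\psi\mathcal A=\langle c(t,z),\nabla p\rangle$ for a smooth $c$, and this
difference vanishes at $t=0$ if $0\in I$. In that case we replace $c$ by
$c-c(0,\cdot)$. So we can always write
$b_0-\psi\mathcal A=t\langle\tilde c,\nabla p\rangle$, with $\tilde c$ smooth and,
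after a cut-off, compactly supported. Since
\begin{equation*}
\int e^{itp/h}\,t\langle\tilde c,\nabla p\rangle\,dz
=ih\int e^{itp/h}\,\mathrm{div}\,\tilde c\;dz,
\end{equation*}
the difference can be absorbed in $b_1$.\EndProof

\noindent\textbf{Proof of Theorem \ref{T2}.} We decompose $\hat\varphi$ by a
partition of unity. For a piece supported in an interval without resonant times,
we use Theorem \ref{T1} and apply Lemma \ref{Lzero} to each term, for $t>0$ and for
$t<0$. On $t<0$ the distribution $D$ is replaced by $\overline D$, and the change
$t\to-t$ multiplies $f^{(\beta-1)}(0)$ by $(-1)^{\beta-1}$. This gives all the
assertions for such a piece.

Now let $\hat\varphi$ be supported near a resonant time $T$. We take $T>0$, the
other case being identical. Write $u=(w,u')$, with $w$ in
$\mathrm{Ker}\,H(T,0)\simeq\R^d$ and $u'$ in its orthogonal complement. The block
$H'$ of $H$ corresponding to $u'$ is invertible near $(T,0)$, so we can apply
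stationary phase in $u'$. For $w=0$ the critical point is $u'=0$. Hence the
critical value of $\Omega$ is $W=W_2+\Oo(|w|^3)$, where the Hessian of $W_2$ is the
Schur complement of $H'$ in $H$. The off-diagonal blocks of $H$ vanish at $(T,0)$,
so
\begin{equation*}
\partial_tW_2(T,0;w)=\tfrac12\langle\partial_tH(T,0)w,w\rangle .
\end{equation*}
By Lemma \ref{LNF}(c) and $(H_4)$, this form is definite, of sign $\epsilon_T$. We
have obtained
\begin{equation*}
(2\pi h)^n\gamma_\psi\sim\frac{(2\pi h)^{-d/2}}{2\pi}\sum_{j\geq0}h^j
\int e^{\frac ih(tp+W)}\hat\varphi(t)\,a'_j(t,z,w)\,dt\,dz\,dw,
\end{equation*}
and Lemma \ref{Lres} gives the expansion, with exponents in $\mathcal E+\N$.

It remains to identify (\ref{rescoef}). Let $W_2^\flat$ and $H'^\flat$ be formed
from $H^\flat$, and put
$b^\flat=a^\flat e^{i\pi\,\mathrm{sgn}H'^\flat/4}|\det H'^\flat|^{-1/2}$. For fixed
$(t,v)$ we have $e^{iW_2}a_0'(t,z,0)\equiv\psi\,b^\flat e^{iW_2^\flat}$, so $D$
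takes the same value on these two functions. Both $b^\flat$ and $W_2^\flat$ extend
holomorphically in $t$ near $T$. For $\epsilon_T\,\mathrm{Im}\,t\geq0$ we have
$\mathrm{Im}\,W_2^\flat\geq c\,|\mathrm{Im}\,t|\,|v|^2$. The Gaussian integral
\begin{equation*}
(2\pi)^{-d/2}\,b^\flat(t,z)\int e^{iW_2^\flat(t,z;v)}dv
\end{equation*}
is therefore holomorphic for $\epsilon_T\,\mathrm{Im}\,t>0$. It extends
continuously to the real points where $\Delta(t,z)\neq0$. Under Schur reduction
determinants multiply and signatures add, so Fresnel's formula and Lemma
\ref{LNF}(b) show that its value there is $\mathcal A(t,z)$. Hence it equals
$\mathcal A(t,z)$ for $\epsilon_T\,\mathrm{Im}\,t>0$.

By integration by parts, the integral
$\int t^{-\beta}\hat\varphi(t)(b^\flat e^{iW_2^\flat})(t+i\epsilon_T\eta,z;v)dt$
and its derivatives in $z$ decrease rapidly in $v$, uniformly for small
$\eta\geq0$. Letting $\eta\to0$ we find, as smooth functions of $z$,
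\begin{equation*}
(2\pi)^{-d/2}\int\Big(\int t^{-\beta}\hat\varphi\,b^\flat e^{iW_2^\flat}dt\Big)dv
=\int t^{-\beta}\hat\varphi(t)\,\mathcal A(t+i\epsilon_T0,z)\,dt .
\end{equation*}
This proves (\ref{top}).\EndProof

\noindent\textbf{Proof of Theorem \ref{T3}.} Since $p\geq0$ near $0$, Taylor's
formula gives the first of the inequalities
\begin{equation}\label{glaeser}
|\nabla p|^2\leq Cp,\qquad p\geq c|z|^{2L},
\end{equation}
and the second follows from $(H_2)$.\medskip

\noindent\textit{Step 1: the distribution $D$.} Let $I_a(\lambda)=\int e^{i\lambda p}a$.
This function is holomorphic and bounded for $\mathrm{Im}\,\lambda\geq0$. If
$\mathcal E$ were empty, the Phragm\'en--Lindel\"of principle would give
$I_a(i\lambda)=\Oo(\lambda^{-\infty})$. This is impossible for $a\geq0$ with
$a(0)>0$, because $p\leq C|z|^2$ gives $I_a(i\lambda)\geq c\lambda^{-n}$.

The function $I_a(\lambda)(2-i\lambda)^\beta\log^{-m}(2-i\lambda)$ has polynomial
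growth in the upper half-plane and has limits at both ends of the real axis. By the
theorems of Phragm\'en and Lindel\"of it is bounded, and it tends to
$e^{-i\pi\beta/2}D(a)$ in the whole half-plane. Taking $\lambda$ imaginary shows
that $e^{-i\pi\beta/2}D$ is a positive distribution. It is non-zero and supported
at $0$, so $D=C_0e^{i\pi\beta/2}\delta_0$ with $C_0>0$. This proves
(\ref{Laplace}) and $\beta\leq n$.

By the Morse lemma with parameters, $p=|y'|^2+f(y'')$ in suitable coordinates, with
$\dim y'=\mathrm{rank}\,Q\geq2r$, $\dim y''\geq1$ and $f\geq c|y''|^{2L}$. Hence
$\beta\geq r+1/(2L)$.\medskip

\noindent\textit{Step 2: the first term under $(H_3)$.} We may suppose $\psi\geq0$
in (\ref{Laplace}). Consider the image under $z\mapsto p(z)/h$ of the measure
$h^{-\beta}\log^{-m}(1/h)\,\psi\,dz$. Its Laplace transform tends to
$C_0\lambda^{-\beta}$, so it converges vaguely to
$C_0s_+^{\beta-1}ds/\Gamma(\beta)$. Its mass on $[0,R]$ is $\Oo(R^\beta)$,
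uniformly for $R\geq1$ and small $h$. With (\ref{glaeser}) we deduce that, for
$f(s,z)$ Schwartz in $s$ and supported near $z=0$,
\begin{equation*}
\int f(p(z)/h,z)\,dz=h^\beta\log^m(1/h)\Big(\frac{C_0}{\Gamma(\beta)}
\int_0^\infty f(s,0)s^{\beta-1}ds+o(1)\Big).
\end{equation*}
For the part of $\hat\varphi$ near $t=0$ we apply this to the terms given by
Theorem \ref{T1}. For the rest we use (\ref{top}), where every $\epsilon_T$ is
$+1$. We find that (\ref{expansion}) begins at $(\beta,m)$, and that
$\Lambda_{\beta,m}(\varphi)$ is the pairing of $\hat\varphi/2\pi$ with the boundary
value from $\mathrm{Im}\,t>0$ of
\begin{equation*}
C_0(-it)^{-\beta}e^{itp_1(0)}\prod_{j=1}^r\frac{\omega_jt/2}{\sin(\omega_jt/2)}
=C_0\,\omega_1\cdots\omega_r\,(-it)^{r-\beta}\sum_{\ell\in\N^r}e^{its_\ell}.
\end{equation*}
As $\Gamma(\beta-r)(-it)^{r-\beta}=\int_0^\infty e^{its}s^{\beta-r-1}ds$, this is
(\ref{topmin}).\medskip

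\noindent\textit{Step 3: reduction for Schwartz functions.} Let
$\varphi\in\mathcal S(\R)$. We use coherent states, as in \cite{CRR}. Modulo
$\Oo(h^\infty)$ in trace norm, $\psi^w$ is the anti-Wick quantization of a symbol
$\psi_h\sim\sum h^j\psi_j$ supported in $\mathrm{supp}(\psi)$. Put $s=p(z)/h$ and
$v=\nabla p(z)/\sqrt h$, so that $|v|^2\leq Cs$, and let $\phi_0$ be the normalized
standard Gaussian. After translation and scaling,
\begin{equation*}
(2\pi h)^n\gamma_\psi=\int\psi_h(z)\,
\langle\varphi(s+\mathcal H)\phi_0,\phi_0\rangle\,dz+\Oo(h^\infty).
\end{equation*}
Here $\mathcal H$ is the Weyl quantization, with Planck constant $1$, of the
function $Y\mapsto h^{-1}(\mathbf p(z+\sqrt h\,Y,h)-p(z))$, and $\mathbf p$ is the
full symbol of $P_h$. Taylor's formula in $\eta=(z,\sqrt h)$ gives, in the sense of
continuous operators on $\mathcal S(\R^n)$,
\begin{equation*}
\mathcal H=\mathcal H_v+\sum_{0<|\gamma|<K}\eta^\gamma R_\gamma+\Oo(|\eta|^K),
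\qquad\mathcal H_v=(Q(Y)+\langle v,Y\rangle)^w+p_1(0),
\end{equation*}
where the $R_\gamma$ have fixed polynomial symbols. In particular
$\|\mathcal H^k\phi_0\|=\Oo(\langle s\rangle^{k/2})$. Since
$|\varphi(s+x)|\leq C_k\langle s\rangle^{-k}\langle x\rangle^k$, the integrand is
$\Oo(\langle s\rangle^{-\infty})$. Thus $\gamma_\psi$ is independent of $\psi$
modulo $\Oo(h^\infty)$. Moreover, for any $0<\delta<1/2$ only the region
$s\leq h^{-\delta}$ matters, and there $|\eta|=\Oo(h^{1/(4L)})$ by (\ref{glaeser}).

Define $f_0(t,v)=e^{it\mathcal H_v}\phi_0$ and
\begin{equation*}
f_\gamma(t,v)=i\sum_{0<\gamma'\leq\gamma}\int_0^t
e^{i(t-t')\mathcal H_v}R_{\gamma'}f_{\gamma-\gamma'}(t',v)\,dt'.
\end{equation*}
As $Q\geq0$, the spectrum of $F(0)$ is purely imaginary. So the affine flow of
$Q+\langle v,\cdot\rangle$ has coefficients polynomially bounded in $(t,v)$. By the
exact Egorov theorem and Duhamel's formula, the Schwartz semi-norms of $f_\gamma$
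and of its derivatives in $v$ are polynomially bounded in $(t,v)$. Duhamel's formula
also gives, for all $t\in\R$,
\begin{equation*}
\Big\|e^{it\mathcal H}\phi_0-\sum_{|\gamma|<K}\eta^\gamma f_\gamma\Big\|
\leq C|\eta|^K(\langle t\rangle\langle v\rangle)^{C_K}.
\end{equation*}
With
$\Gamma_\gamma(s,v)=\frac1{2\pi}\int\hat\varphi(t)e^{its}\langle f_\gamma(t,v),\phi_0\rangle dt$
we obtain
\begin{equation*}
\langle\varphi(s+\mathcal H)\phi_0,\phi_0\rangle
=\sum_{|\gamma|<K}\eta^\gamma\,\Gamma_\gamma(s,v)
+\Oo(|\eta|^K\langle v\rangle^{C_K}).
\end{equation*}
For $\delta$ small in terms of $K$, the remainder is $\Oo(h^{K/(4L)-1})$ on
$s\leq h^{-\delta}$.

Now differentiate $k$ times the equations for the $f_\gamma$ and move the operators
onto $\phi_0$. This writes $\partial_t^k\langle f_\gamma,\phi_0\rangle$ as a sum of
scalar products of the $f_{\gamma'}$, $\gamma'\leq\gamma$, with
$\mathcal S$-valued polynomials in $v$ of degree at most $k$. Integrating by parts
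in $t$, we see that each derivative of $\Gamma_\gamma$ is
$\Oo(\langle v\rangle^{C+k}\langle s\rangle^{-k})$ for all $k$, with $C$ independent
of $k$. So $\Gamma_\gamma$ and its derivatives decrease rapidly in the region
$|v|^2\leq Cs$, and we can remove the restriction $s\leq h^{-\delta}$. We are
reduced to integrals
\begin{equation}\label{model}
\int\Gamma_\gamma\big(p(z)/h,\nabla p(z)/\sqrt h\big)\,a(z)\,dz,\qquad
a\in C_0^\infty .
\end{equation}

\noindent\textit{Step 4: expansion of (\ref{model}).} By (\ref{glaeser}), a Taylor
polynomial $q$ of high degree satisfies $q/2\leq p\leq2q$ near $0$. In a chart of a
resolution $\pi$ of $q$, the function $q\circ\pi\geq0$ is comparable to an even
monomial $y^{2\nu}$. A smooth function bounded by a multiple of the modulus of a
monomial is smoothly divisible by that monomial. Hence $p\circ\pi=k(y)y^{2\nu}$ and
$(\nabla p)\circ\pi=y^\nu w(y)$, with $k>0$ and $w$ smooth. After a partition of
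unity and a splitting into orthants, (\ref{model}) is a finite sum of integrals
\begin{equation*}
I(\epsilon)=\int_{\R_+^{2n}}f(y^\nu/\epsilon,y)\,y^{\nu'}dy,\qquad\epsilon=\sqrt h,
\end{equation*}
where $f(x,y)$ is smooth, Schwartz in $x$ and compactly supported in $y$. For small
$\mathrm{Re}\,\zeta>0$,
\begin{equation*}
\int_0^\infty\epsilon^{-\zeta-1}I(\epsilon)\,d\epsilon
=\int_{\R_+^{2n}}y^{\nu'-\zeta\nu}\Big(\int_0^\infty x^{\zeta-1}f(x,y)\,dx\Big)dy .
\end{equation*}
The inner integral is holomorphic for $\mathrm{Re}\,\zeta>0$. It decreases rapidly
in vertical strips, with all its derivatives in $y$. Integrations by parts in $y$
continue the right-hand side meromorphically to $\mathrm{Re}\,\zeta>0$. The poles
have order at most $2n$ and lie among the points $(\nu_i'+l)/\nu_i$, with
$l\in\N^*$ and $\nu_i\neq0$. Mellin inversion gives an expansion of $I(\epsilon)$.

Thus $\gamma_\psi$ has a complete expansion for every $\varphi\in\mathcal S(\R)$,
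on a scale of functions $h^\alpha\log^k(1/h)$ which does not depend on $\varphi$.
By the Banach--Steinhaus theorem its coefficients are tempered distributions. The
functions satisfying $(H_3)$ are dense in $\mathcal S(\R)$. So the coefficients
which vanish for these functions vanish identically, and (\ref{expansion}) and
(\ref{topmin}) extend to $\mathcal S(\R)$.

Finally, suppose that $\Sigma_{E_c}=\{0\}$. If $\Theta$ has small support, then
$(1-\psi^w)\Theta(P_h)$ is $\Oo(h^\infty)$ in trace norm, so
$\gamma(E_c,h,\varphi)=\gamma_\psi+\Oo(h^\infty)$. The normalized counting measures
of the numbers $\lambda_j(h)/h$ therefore converge vaguely to the measure
(\ref{topmin}). This measure has no atoms, which gives the last assertion.
\EndProof

\noindent\textbf{Proof of Theorem \ref{T4}.} Let $F=JQ''$, and take
$Y\in\mathcal F_T\setminus\{0\}$ with $Q(Y)=0$. The spaces $\mathrm{Ker}\,F^{2n}$
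and $\mathrm{Im}\,F^{2n}$ are complementary and $Q$-orthogonal. The second one
contains $Y$, and $Q$ is non-degenerate on it. If $\Pi_0$ is the projection on the
first one along the second, the polynomial $q=Q+|\Pi_0z|^4$ has an isolated
critical point at $0$, so it satisfies $(H_2)$. For $\eta>0$, the curve
$t\mapsto\eta e^{tF}Y$ is a non-constant closed trajectory of $q$ of energy $0$.
Let $T^\sharp>0$ be its primitive period and write $T=kT^\sharp$. Choose
$\eta_j\to0$ so fast that the corresponding trajectories lie in disjoint shells
$\eta_j/C<|z|<C\eta_j$.

In each shell we make two arbitrarily small perturbations. Near a point of the
trajectory, take symplectic coordinates in which $q=\xi_1$ and the trajectory is the
$x_1$-axis. We add $\rho(x_1)\tilde Q(x',\xi')$, cut off away from the axis, where
$\rho\in C_0^\infty$ has integral $1$ and $\tilde Q$ is a small quadratic form in
the remaining $2n-2$ variables. This multiplies the linear Poincar\'e map
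$\mathcal P$ by $\exp(J\tilde Q'')$, an arbitrary symplectic matrix close to the
identity. So we can arrange that $\det(\mathcal P^k-\mathrm{Id})\neq0$. The
trajectory then belongs to a smooth family indexed by the energy, and the derivative
of the action along this family is the period. By subtracting a small constant from
the Hamiltonian near the trajectory, we obtain a closed trajectory $\mathcal C_j$ of
energy $0$ whose $k$-th iterate is non-degenerate and has action $S_j\neq0$.

We take the perturbations so small that their sum is smooth and flat at $0$, and
that the primitive periods tend to $T^\sharp$. The resulting function $p_0$ has
quadratic part $Q$ and satisfies $(H_2)$. We modify it far from $0$ so that it
equals $1$ outside a compact set, and we put $P_h=p_0^w$. Let $\hat\varphi$ be
supported in $|t-T|<T^\sharp/2$, with $\hat\varphi(T)\neq0$.

Fix a neighborhood of $0$ and a cut-off $\psi$ supported in it, with $\psi=1$ near
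$0$. For $j$ large, let $\chi$ be equal to $1$ near $\mathcal C_j$ and supported
very close to $\mathcal C_j$. By non-degeneracy, the $k$-th iterate of
$\mathcal C_j$ is the only closed trajectory of energy $0$ which meets
$\mathrm{supp}(\chi)$ and has its period in $\mathrm{supp}(\hat\varphi)$. The trace
formula for a non-degenerate closed trajectory (\cite{CRR}, \cite{SZ}) gives
\begin{equation*}
\gamma_{\psi+\chi}-\gamma_\psi=\gamma_\chi=c_je^{\pm iS_j/h}+o(1),\qquad c_j\neq0 .
\end{equation*}
This function is bounded and has no limit as $h\to0$. But a bounded finite
combination of functions $h^\alpha\log^k(1/h)$ has a limit. So one of the cut-offs
$\psi$ and $\psi+\chi$ has the required property.\EndProof

\begin{remark}\label{flat}
\rm Let $p_0=\exp(-1/|z|^2)$ near $0$, and let $\psi=1$ near $0$. No time is
resonant. Under $(H_3)$, Theorem \ref{T1} gives
$(2\pi h)^n\gamma_\psi=\int f(p_0/h,z)dz+\Oo(h)$, where $f$ is Schwartz in its first
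variable and $f(0,0)=\varphi(p_1(0))$. The volume of $\{p_0\leq s\}$ is
$\frac{\pi^n}{n!}\log^{-n}(1/s)$. Splitting the integral at
$p_0=h\log^{\pm1}(1/h)$, we find
\begin{equation*}
\gamma_\psi=\frac{\varphi(p_1(0))+o(1)}{n!\,(2h\log(1/h))^{n}} .
\end{equation*}
So Theorem \ref{T1} still gives the leading term at this flat minimum, but there is
no expansion of the form (\ref{expansion}).
\end{remark}

\end{document}
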